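# Optimal Concentration Rates from Function-Specific Mixing Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $f$-mixing time $T_f$ measures how long a Markov chain needs to equilibrate the expectation of one function $f$. Rabinovich, Ramdas, Jordan and Wainwright bounded the probability of a deviation $\epsilon$ with exponent $\epsilon^2/(8T)$ per sample, where $T=T_f(\epsilon/2)$. We show that for reversible chains the best possible exponent is
$$(1+o(1))\,\frac{\epsilon^2}{2}\tanh\frac{\log(1/\epsilon)}{2T}\qquad(\epsilon\to0),$$
uniformly in $T$. For large $T$, this gains a factor of about $2\log(1/\epsilon)$. We then determine, up to constants, the best rate for every mixing profile $s\mapsto T_f(s)$, from both warm and arbitrary starts. Finally, we find the optimal dependence on the smallest stationary probability in the spectral form of the bound, and show that this dependence cannot be removed.

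## 1 Introduction

A Markov chain Monte Carlo estimate of one expectation can be accurate even when the chain as a whole mixes slowly. Rabinovich et al. [1] quantified this with a Hoeffding bound in which the chain enters only through a function-specific mixing time. We ask how much concentration such mixing times actually imply.

For global mixing times, reversibility gives a familiar gain. If all bounded functions equilibrate to accuracy $\epsilon$ in $T$ steps, the relaxation time is at most of order $1+T/\log(1/\epsilon)$. This argument is unavailable for one function. It passes through the global spectral gap, and we will see that the function-specific gap cannot take its place. We prove that the gain nevertheless persists, and we identify its constant.

### 1.1 Preliminaries

Let $P$ be an irreducible, aperiodic transition matrix on a finite set $\Omega$, with stationary distribution $\pi$. Reversibility is assumed only where stated. The chain starts from $X_0\sim\pi_0$, and $\pi_n$ denotes the law of $X_n$. For $f:\Omega\to[0,1]$, put
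$$\mu=\pi(f),\qquad \hat\mu_N=\frac1N\sum_{n=1}^Nf(X_n),\qquad f_n=P^nf-\mu,\qquad a_n=\|f_n\|_\infty .$$
The sequence $a_n$ is nonincreasing, and the *$f$-mixing time* is
$$T_f(\delta)=\min\{n\ge1:a_n\le\delta\}.$$
We measure the warmth of the start by $\chi=\|\pi_0/\pi\|_{L^2(\pi)}$. Thus $\chi=1$ at stationarity, and always $\chi\le\pi_{\min}^{-1/2}$, where $\pi_{\min}=\min_x\pi(x)$. For lower bounds we use
$$\mathrm{Rate}(\epsilon)=\limsup_{N\to\infty}-\frac1N\log\mathbb P_\pi[\hat\mu_N\ge\mu+\epsilon].$$

### 1.2 Related work

The main theorem of [1], stated there for reversible chains, gives
$$\mathbb P[\hat\mu_N\ge\mu+\epsilon]\le\exp\Big\{-\frac{\epsilon^2N}{8T_f(\epsilon/2)}\Big\}\tag{1}$$
for $N\ge T_f(\epsilon/2)$, after a burn-in of $T_f(\epsilon/2)$ steps. The lower bound in [1] shows that the threshold $\epsilon/2$ cannot be raised above $\epsilon$. It does not exclude a larger exponent at the same threshold.

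Sharp Hoeffding bounds in terms of the global spectral gap are due to León and Perron [2] and Fan, Jiang and Sun [3]; see also [4]. Bounds using the global mixing time appear in [5, 6]. Neither global quantity is controlled by $T_f$.

Other inequalities do adapt to $f$, including those of Rio [7] and Chen et al. [8], which apply when $\sum a_n<\infty$. The closest to our work is that of Peligrad, Utev and Wu [9] (see also [10]). For stationary chains it gives a variance proxy of order $(1+\sum_{n\le N}a_n/\sqrt n)^2$. Theorem 3 below is essentially a truncated form of their inequality, and our contribution there is its optimality for every profile. Peligrad and Utev [11] proved an optimality result for the corresponding $L^2$ condition in the central limit theorem.

Theorem 2 goes beyond these bounds for reversible chains. In particular, $\sum a_n^2<\infty$ already implies sub-Gaussian concentration. This is a sup-norm counterpart of the Kipnis–Varadhan condition [12].

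Our proofs use the classical exponential tilting of a transition matrix and its Donsker–Varadhan entropy interpretation. Deducing concentration from a comparison of means with entropy rates follows the idea of transportation-information inequalities [13]. The main new ingredient is the energy estimate in Lemma 3, combined with log-convexity for the tilted chain.

### 1.3 Organization of the paper

Section 2 states the results, and Section 3 applies them to confidence intervals. Section 4 contains the proofs, and Section 5 discusses what remains open. Two standard technical steps are proved in the appendix.

## 2 Main results

We begin with the single parameter $T_f(\epsilon/2)$, and then turn to the whole profile and to the spectrum. Lower-tail bounds follow by replacing $f$ with $1-f$.

### 2.1 Sharp master Hoeffding bound

Define
$$I(\epsilon,T)=\frac{\epsilon^2}{2}\tanh\frac{\log(1/\epsilon)}{2T}=\frac{\epsilon^2}{2}\cdot\frac{1-\epsilon^{1/T}}{1+\epsilon^{1/T}},\qquad \eta=\frac{\log\log(1/\epsilon)}{\log(1/\epsilon)}.$$

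**Theorem 1.** *There are universal constants $C,\epsilon_0>0$ such that the following hold for all $0<\epsilon\le\epsilon_0$ and all integers $T\ge1$.*

*(a) If $P$ is reversible and $T_f(\epsilon/2)\le T$, then for every $\pi_0$ and $N\ge1$,*
$$\mathbb P[\hat\mu_N\ge\mu+\epsilon]\le2\chi\exp\{-(1-C\eta)\,I(\epsilon,T)\,N\}.$$

*(b) There are a reversible four-state chain and a function $f$ with $T_f(\epsilon/2)\le T$ and*
$$\mathrm{Rate}(\epsilon)\le(1+C\eta)\,I(\epsilon,T).$$

The exponent $I(\epsilon,T)$ is the León–Perron exponent for a deviation $\epsilon/2$ and a second eigenvalue $\epsilon^{1/T}$. The actual second eigenvalue of $P$ may be arbitrarily close to one. When $T\gg\log(1/\epsilon)$, we have $I(\epsilon,T)\sim\epsilon^2\log(1/\epsilon)/(4T)$.

Unlike (1), the bound has a prefactor depending on the start. It costs at most $\frac12\log(1/\pi_{\min})$ additively in the exponent, whatever the global mixing time. Section 2.4 shows that the logarithmic gain is impossible without such a factor.

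### 2.2 Bounds from the mixing profile

A *profile* is a nonincreasing function $T:(0,1)\to\{1,2,\dots\}$.

**Definition 1.** Given a profile $T$ and $\delta\in(0,1)$, let $K=\lceil\log_2(1/\delta)\rceil$. For $0\le k<K$, set
$$\delta_k=2^k\delta,\qquad t_k=T(\delta_k),\qquad \tau_k=\min_{0\le l\le k}\Big\lceil\frac{t_l}{k-l+1}\Big\rceil .$$
Define
$$V_T(\delta)=\sum_{k<K}\delta_k^2\tau_k,\qquad W_T(\delta)=\Big(\sum_{k<K}\delta_k\sqrt{t_k}\Big)^2 .$$
We write $V_f$ and $W_f$ when $T=T_f$.

Up to constants, $\tau_k$ is the longest relaxation time that the profile permits for a component of amplitude $\delta_k$. Both $V_T$ and $W_T$ increase with $T$, so any upper bound on $T_f$ can be used below.

**Theorem 2.** *If $P$ is reversible, then for every $\pi_0$, $\epsilon\in(0,1)$ and $N\ge1$,*
$$\mathbb P[\hat\mu_N\ge\mu+\epsilon]\le2\chi\exp\Big\{-\frac{\epsilon^2N}{1600\,V_f(\epsilon/2)}\Big\}.$$

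**Theorem 3.** *For every $P$, reversible or not, and every $\pi_0$, $\epsilon\in(0,1)$ and $N\ge1$,*
$$\mathbb P[\hat\mu_N\ge\mu+\epsilon]\le2\exp\Big\{-\frac{\epsilon^2N}{32\,W_f(\epsilon/2)}\Big\}.$$

Neither theorem requires a burn-in. The parameters satisfy
$$V_f(\delta)\le W_f(\delta)\le4T_f(\delta),\qquad V_f(\delta)\le2+\frac{2T_f(\delta)}{K},\qquad V_f(\delta)\le\frac43\Big(1+\sum_{n\ge1}a_n^2\Big).\tag{2}$$
Both exponents are therefore at least of the order in (1). The following examples, with $L$ a positive integer, show the possible gains up to constants.

| Profile $T(s)$ | $T(\delta)$ | $W_T(\delta)$ | $V_T(\delta)$ |
|---|---|---|---|
| $L$ | $L$ | $L$ | $1+L/\log(e/\delta)$ |
| $\lceil L\log(e/s)\rceil$ | $L\log(e/\delta)$ | $L$ | $L$ |
| $\lceil s^{-2}\rceil$ | $\delta^{-2}$ | $\log^2(e/\delta)$ | $\log(e/\delta)$ |

### 2.3 Spectral bounds

For reversible $P$, let $\lambda_f$ be the largest modulus of an eigenvalue on whose eigenspace $f-\mu$ has a nonzero projection, with $\lambda_f=0$ for constant $f$. Put $\gamma_f=1-\lambda_f$. Corollary 1 of [1] gives an exponent of order $\gamma_f\epsilon^2/\log(2/(\epsilon\pi_{\min}))$. Theorem 2 improves this by a factor of order $\log(2/\epsilon)$.

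**Corollary 1.** *Under the assumptions of Theorem 2,*
$$\mathbb P[\hat\mu_N\ge\mu+\epsilon]\le2\chi\exp\Big\{-\frac{\gamma_f\epsilon^2N}{9600}\cdot\frac{\log(2/\epsilon)}{\log(2/(\epsilon\pi_{\min}))}\Big\}.$$

It was suggested in [1] that the dependence on $\pi_{\min}$ is likely an artifact of the method. Proposition 1 below shows that it is necessary, in exactly this form.

### 2.4 Lower bounds

Fix $\epsilon$ and a profile $T$. Call a pair $(P,f)$ *admissible* if $T_f(s)\le T(s)$ for all $s\in[\epsilon/2,1)$.

**Theorem 4.** *Let $T$ be any profile, let $0<\epsilon<1/32$, and put $\delta=32\epsilon$.*

*(a) There is an admissible reversible pair such that, for all $N\ge256V_T(\delta)/\delta^2$,*
$$\mathbb P_\pi[\hat\mu_N\ge\mu+\epsilon]\ge\exp\{-6\delta^2N/V_T(\delta)\}.$$

*(b) For each $N\ge256W_T(\delta)/\delta^2$, there are an admissible reversible pair and a start with $\pi_n(f)=\mu$ for all $n$, such that*
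$$\mathbb P[\hat\mu_N\ge\mu+\epsilon]\ge\exp\{-2\delta^2N/W_T(\delta)\}.$$
*If reversibility is not required, the start can be taken to be stationary.*

Thus Theorems 2 and 3 are optimal for every profile, up to universal factors in the exponent and in the accuracy at which $V$ and $W$ are evaluated. A constant profile in part (b) shows that the logarithmic gain in Theorem 1 fails if either reversibility or the factor $\chi$ is dropped.

**Proposition 1.** *Let $0<\epsilon\le1/8$ and $0<\gamma\le1$, and let $L\ge10\log(2/\epsilon)$ be an integer. There are a reversible chain on $2L+3$ states and a function $f$ such that*
$$\gamma_f\ge\gamma/5,\qquad\pi_{\min}\ge e^{-2L},\qquad \mathrm{Rate}(\epsilon)\le25\,\gamma\epsilon^2\,\frac{\log(2/\epsilon)}{L}.$$

This matches Corollary 1 up to a constant. Letting $L\to\infty$ shows that no positive exponent depending only on $\gamma_f$ and $\epsilon$ is valid, even at stationarity.

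## 3 Statistical applications

Theorems 2 and 3 imply that $(\hat\mu_N-\epsilon,\hat\mu_N+\epsilon)$ is a $1-\alpha$ confidence interval for $\mu$ whenever $P$ is reversible and
$$N\ge\frac1{\epsilon^2}\min\Big\{1600\,V_f(\epsilon/2)\log\frac{4\chi}\alpha,\ \ 32\,W_f(\epsilon/2)\log\frac4\alpha\Big\}.$$
For $\epsilon$ small enough that $C\eta<1$, Theorem 1 also gives the sufficient condition
$$N\ge\frac{\log(4\chi/\alpha)}{(1-C\eta)\,I(\epsilon,T_f(\epsilon/2))}.$$
For example, suppose $T_f(s)\asymp s^{-2}$ and fix $\alpha$. The bound (1) asks for order $\epsilon^{-4}$ samples. Order $\epsilon^{-2}\log^2(1/\epsilon)$ suffices from any start, and order $\epsilon^{-2}\log(1/\epsilon)$ suffices when $\chi$ is bounded.

## 4 Proofs of main results

### 4.1 Proof of Theorem 1(a)

A *competitor* is a transition matrix $Q$ on $\Omega$, together with a positive distribution $\nu$ for which $Q$ is reversible. Its entropy rate relative to $P$ is
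$$h=\sum_x\nu(x)h_x,\qquad h_x=\mathrm{KL}\big(Q(x,\cdot)\,\|\,P(x,\cdot)\big),$$
and we require $h<\infty$. Write $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ for the inner product and norm of $L^2(\nu)$, and put
$$\mathcal D(\phi)=\langle\phi,(I-Q^2)\phi\rangle_\nu=\sum_x\nu(x)\operatorname{Var}_{Q(x,\cdot)}(\phi).$$

The proof rests on three lemmas. The first reduces concentration to a statement about competitors.

**Lemma 1 (Tilting).** *Let $P$ be reversible and let $\delta,v>0$. Suppose that every competitor with $h\le\delta^2/v$ satisfies $\nu(f_0)\le\delta+\sqrt{vh}$. Then*
$$\mathbb P[\hat\mu_N\ge\mu+2\delta]\le\chi\,e^{2\delta/v}\,e^{-N\delta^2/v}.$$

**Lemma 2 (Comparison).** *For every competitor, every function $\phi$, and all integers $0\le m\le M$ with $M\ge1$,*
$$\|Q^m\phi-P^m\phi\|_\nu\le\|\phi\|_\infty\sqrt{2mh},\tag{3}$$
$$\|Q^m\phi\|_\nu\le\|\phi\|_\nu^{1-m/M}\,\|Q^M\phi\|_\nu^{m/M},\tag{4}$$
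$$\nu\big(|(Q-P)\phi|\big)\le\sqrt{2h\,\mathcal D(\phi)}+2h\|\phi\|_\infty.\tag{5}$$

**Lemma 3 (Energy estimate).** *Suppose $a_T\le\delta$. For a competitor, set*
$$s_n=\|f_n\|_\nu,\qquad A=\sum_{n=0}^{T-1}a_n,\qquad\Sigma=\sum_{n=0}^{T-1}(s_n+s_{n+1})^2 .$$
*Then*
$$\nu(f_0)\le\delta+\sqrt{2h(\Sigma+4A\delta)}+20hA .$$

Lemmas 1 and 2 are proved in Appendix A, and Lemma 3 in Section 4.1.1.

Put $\delta=\epsilon/2$, $\ell=\log(1/\epsilon)$, $\omega=\tanh(\ell/(2T))$ and $b=\epsilon\sqrt\ell$. Note that $\omega T\le\ell/2$. For small $\epsilon_0$ we have $\epsilon\le b<1/4$. All implied constants below are universal.

Consider a competitor with $h\le\epsilon^2\omega/2$. Then $\sqrt{2Th}\le b$, so (3) gives
$$\|Q^nf_0-f_n\|_\nu\le b\quad(n\le T),\qquad \|Q^Tf_0\|_\nu\le\delta+b\le2b .$$
Hence $|\nu(f_0)|=|\nu(Q^Tf_0)|\le2b$. Since $\operatorname{Var}_\nu(f)\le1/4$, it follows that $s_0\le\frac12+2b$.

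Let $\lambda=(4b)^{1/T}$, so that $\|Q^Tf_0\|_\nu\le\frac12\lambda^T$. By (4),
$$s_n\le(\tfrac12+2b)\lambda^n+b\qquad(0\le n\le T).$$
The triangle inequality in $\ell^2$ now yields
$$\sqrt\Sigma\le(\tfrac12+2b)\sqrt{\frac{1+\lambda}{1-\lambda}}+2b\sqrt T .$$
By concavity of $\tanh$ on $[0,\infty)$,
$$\frac{1-\lambda}{1+\lambda}=\tanh\frac{\log(1/(4b))}{2T}\ge\frac{\log(1/(4b))}{\ell}\,\omega=(1-O(\eta))\,\omega .$$
Together with $\omega T\le\ell/2$, this gives $\sqrt{\omega\Sigma}\le\frac12+O(\eta)$.

Since $A\le T$, both $\omega A\delta$ and $A\sqrt{\omega h}$ are at most $\epsilon\ell=O(\eta)$. Lemma 3 therefore gives
$$\nu(f_0)\le\delta+\sqrt{\frac h\omega}\Big(\sqrt{2\omega\Sigma+8\omega A\delta}+20A\sqrt{\omega h}\Big)\le\delta+(1+C'\eta)\sqrt{\frac h{2\omega}}$$
for a universal $C'>0$.

Take $v=(1+C'\eta)^2/(2\omega)$. Then $\delta^2/v=I(\epsilon,T)/(1+C'\eta)^2\le\epsilon^2\omega/2$, so Lemma 1 applies. Finally, $v\ge1/2$ gives $e^{2\delta/v}\le e^{2\epsilon}\le2$. ∎

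#### 4.1.1 Proof of Lemma 3

For $0\le j\le T$, define
$$H_j=\sum_{n=j}^{T-1}f_n,\qquad R_j=(Q-P)H_j,\qquad\Delta=\max_{0\le j\le T}\nu(|R_j|).$$
Then $H_T=0$, $\|H_j\|_\infty\le A$, and
$$(I-Q)H_j=f_j-f_T-R_j.\tag{6}$$
Integrating (6) against $\nu$ at $j=0$ gives $\nu(f_0)\le\delta+\Delta$. It remains to bound $\Delta$.

For $j<T$, let $g_j=f_j+f_{j+1}$. Since $f_j=H_j-H_{j+1}$, we have $(I+Q)f_j=g_j+R_j-R_{j+1}$. Self-adjointness of $Q$ and (6) give
$$\begin{aligned}
\mathcal D(H_j)-\mathcal D(H_{j+1})&=\big\langle(I+Q)f_j,\ (I-Q)(H_j+H_{j+1})\big\rangle_\nu\\
&=\|g_j\|_\nu^2+\langle R_j-R_{j+1},g_j\rangle_\nu-\big\langle(I+Q)f_j,\ 2f_T+R_j+R_{j+1}\big\rangle_\nu\\
&\le(s_j+s_{j+1})^2+4a_j\delta+8a_j\Delta .
\end{aligned}$$
The last step uses that $g_j$ and $(I+Q)f_j$ both have sup norm at most $2a_j$.

Summing from $j$ to $T-1$ shows that $\mathcal D(H_j)\le\Sigma+4A\delta+8A\Delta$ for every $j$. With $Z=2h(\Sigma+4A\delta)$, inequality (5) becomes
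$$\Delta\le\sqrt{Z+16hA\Delta}+2hA .$$
Either $\Delta\le2hA$, or squaring gives $\Delta(\Delta-20hA)\le Z$. In both cases $\Delta\le\sqrt Z+20hA$. ∎

### 4.2 Proofs of Theorems 2 and 3

Use Definition 1 with the profile $T_f$ and $\delta=\epsilon/2$, and abbreviate $V=V_f(\delta)$ and $W=W_f(\delta)$. Set $t_K=0$. For all $0\le k<K$,
$$a_n\le2\delta_k\quad\text{whenever }n\ge t_{k+1}.$$
Since $t_l\ge t_k$ for $l\le k$, we also have $t_k\le(k+1)\tau_k\le2^k\tau_k$. Splitting time into the blocks $[t_{k+1},t_k)$ gives
$$A=\sum_{n<t_0}a_n\le\sum_k2\delta_kt_k\le\frac{2V}\delta.\tag{7}$$

#### 4.2.1 Proof of Theorem 2

Consider a competitor with $h\le\delta^2/(400V)$. We bound $s_n=\|f_n\|_\nu$ on each block separately.

Fix $k$, choose $l$ attaining the minimum that defines $\tau_k$, and put
$$r=k-l+1,\qquad M=r\tau_k\ge t_l\ge t_k,\qquad\phi=f_{t_{k+1}} .$$
Then $\|\phi\|_\infty\le2\delta_k$ and $\|P^M\phi\|_\infty\le\delta_l=2\delta_k2^{-r}$. Since $V\ge\delta_k^2\tau_k$ and $k\ge r-1$,
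$$\sqrt{2Mh}\le\frac{\sqrt{2r}}{20}\,2^{-k}\le\frac r5\,2^{-r}.$$
Using (3) and $1+r/5\le(6/5)^r$, we obtain
$$\|Q^M\phi\|_\nu\le2\delta_k(3/5)^r,\qquad \|Q^m\phi-P^m\phi\|_\nu\le2\delta_k(3/5)^r\quad(m\le M).$$
Inequality (4) then gives
$$s_{t_{k+1}+m}\le4\delta_k(3/5)^{m/\tau_k}\qquad(0\le m\le M).$$
The block has length at most $M$, and $1-x^{1/\tau}\ge(1-x)/\tau$ for $x\in[0,1]$ and $\tau\ge1$. Hence
$$\sum_{t_{k+1}\le n<t_k}s_n^2\le\frac{16\delta_k^2}{1-(9/25)^{1/\tau_k}}\le25\,\delta_k^2\tau_k .$$

Now apply Lemma 3 with $T=t_0$. Since $\delta^2\le V$, we have $\Sigma\le4\sum_{n<t_0}s_n^2+2\delta^2\le102V$. By (7) and $\sqrt{hV}\le\delta/20$,
$$\nu(f_0)\le\delta+\sqrt{220\,hV}+\frac{40hV}{\delta}\le\delta+20\sqrt{hV}.$$
Lemma 1 with $v=400V$ completes the proof, because $V\ge\delta_{K-1}^2\ge1/4$ implies $e^{2\delta/v}\le2$. ∎

#### 4.2.2 Proof of Theorem 3

We use a multiscale martingale decomposition in the spirit of [9]. Say that $Y$ is *$\sigma$-sub-Gaussian* if $\mathbb Ee^{\theta Y}\le e^{\theta^2\sigma^2/2}$ for all real $\theta$. By Hölder's inequality, these parameters are subadditive under arbitrary dependence.

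Let $\mathcal F_i=\sigma(X_0,\dots,X_i)$, taken to be trivial for $i<0$. Put $Y_n=f_0(X_n)$ and
$$D_{n,k}=\mathbb E[Y_n\mid\mathcal F_{n-t_{k+1}}]-\mathbb E[Y_n\mid\mathcal F_{n-t_k}].$$
Then $Y_n=\sum_kD_{n,k}+\mathbb E[Y_n\mid\mathcal F_{n-t_0}]$. The last term is at most $\delta$ if $n\ge t_0$, and at most $a_n$ otherwise. Its sum over $1\le n\le N$ is thus at most $N\delta+A$.

If $n<t_{k+1}$, then $D_{n,k}=0$. Otherwise the first term of $D_{n,k}$ lies in $[-2\delta_k,2\delta_k]$. By Hoeffding's lemma, $D_{n,k}$ is $2\delta_k$-sub-Gaussian conditionally on $\mathcal F_{n-t_k}$. It is also $\mathcal F_n$-measurable.

Its sum over a residue class modulo $t_k$ containing $N_j$ indices is therefore $2\delta_k\sqrt{N_j}$-sub-Gaussian. Since $\sum_j\sqrt{N_j}\le\sqrt{t_kN}$, the total $\sum_{n,k}D_{n,k}$ is $2\sqrt{WN}$-sub-Gaussian. Markov's inequality with $\theta=\delta/(4W)$ gives
$$\mathbb P[\hat\mu_N\ge\mu+2\delta]\le e^{\theta A}\,e^{-N\delta^2/(8W)} .$$
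By (7) and $V\le W$, we have $\theta A\le1/2$. ∎

### 4.3 Proofs of (2) and Corollary 1

The first chain of inequalities in (2) follows from $\tau_k\le t_k\le t_0$ and $\sum_k\delta_k<2$.

For the second, use $\tau_k\le1+t_0/(k+1)$, $\delta_{K-1-j}\le2^{-j}$ and $K\le(j+1)(K-j)$. These give
$$V_f(\delta)\le\frac43+\frac{t_0}K\sum_{j\ge0}(j+1)4^{-j}\le2+\frac{2t_0}K.$$

For the third, use $t_k=1+\#\{n\ge1:a_n>\delta_k\}$ and $\sum_{k:\delta_k<a}\delta_k^2\le\frac43a^2$.

For the corollary, the spectral decomposition gives
$$a_n\le\pi_{\min}^{-1/2}\|f_n\|_{L^2(\pi)}\le\tfrac12\pi_{\min}^{-1/2}e^{-\gamma_fn}.$$
Thus $T_f(\epsilon/2)\le1+\gamma_f^{-1}\log(2/(\epsilon\pi_{\min}))$. Put
$$R=\frac{\log(2/(\epsilon\pi_{\min}))}{\gamma_f\log(2/\epsilon)}\ge1 .$$
Since $K\ge\max\{1,\log(2/\epsilon)\}$, inequality (2) gives $V_f(\epsilon/2)\le4+2R\le6R$. Now apply Theorem 2. ∎

### 4.4 Proofs of the lower bounds

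We use the following consequence of the data-processing inequality. For laws $\mathbb P,\mathbb Q$ and an event $E$ with $\mathbb Q(E)>0$,
$$-\log\mathbb P(E)\le\frac{\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)+\log2}{\mathbb Q(E)}.\tag{8}$$

The *sign chain* with parameter $\lambda\in[0,1)$ is the stationary chain on $\{\pm1\}$ that flips with probability $p=(1-\lambda)/2$. For $0<m\le1/2$, its *$m$-tilt* is the stationary chain that flips from $\pm1$ with probability $p(1\mp m)$. The tilt has mean $m$ and covariances $(1-m^2)\lambda^n$.

Between $p(1-m)$ and $p(1+m)$, we have $x(1-x)\ge p(1-p)(1-m)^2$. Taylor's formula for the binary relative entropy therefore bounds the relative entropy of $N$ steps of the tilt by
$$m^2+NJ(m,\lambda),\qquad J(m,\lambda)=\frac{m^2}{2(1-m)^2}\cdot\frac{1-\lambda}{1+\lambda},\tag{9}$$
where $m^2$ accounts for the initial state. By (8) and the law of large numbers for the tilt, the untilted chain $\xi$ satisfies
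$$\limsup_{N\to\infty}-\frac1N\log\mathbb P\Big[\frac1N\sum_{n=1}^N\xi_n\ge m'\Big]\le J(m,\lambda)\qquad(m'<m).\tag{10}$$

#### 4.4.1 Proof of Theorem 1(b)

Let $\ell=\log(1/\epsilon)$ and $\beta=\frac\epsilon2(1-1/\ell)$. Take independent sign chains $\xi$ and $\zeta$, where $\xi$ has parameter $\lambda=(\epsilon/\ell)^{1/T}$ and $\zeta$ flips with a small probability $\kappa>0$. Set
$$f=\tfrac12+(\tfrac12-\beta)\xi+\beta\zeta .$$
Then $a_T\le\epsilon/(2\ell)+\beta=\epsilon/2$.

Let $m=\epsilon(1+2/\ell)$. For small $\epsilon$, we have $(\frac12-\beta)m+\beta>\epsilon$. Restricting to the event $\zeta_1=\dots=\zeta_N=1$ and applying (10) gives
$$\mathrm{Rate}(\epsilon)\le-\log(1-\kappa)+\frac{m^2}{2(1-m)^2}\tanh\frac{\ell+\log\ell}{2T}.$$
By concavity of $\tanh$, the second term is at most $(1+O(\eta))I(\epsilon,T)$. Choose $\kappa$ so that the first is at most $\eta I(\epsilon,T)$. ∎

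#### 4.4.2 Proof of Theorem 4

Use Definition 1 with $\delta=32\epsilon$. Write $V=V_T(\delta)$ and $W=W_T(\delta)$, and set $t_K=0$ and $\delta_K=2^K\delta$. By monotonicity of the profile, a pair is admissible if
$$a_{t_0}\le\epsilon/2\qquad\text{and}\qquad a_{t_l}\le\delta_l/2\quad(1\le l\le K).\tag{11}$$
The functions below take values in $[0,1]$ because $\sum_{k<K}\delta_k<2$.

**Part (a).** Take independent sign chains $\xi^{(k)}$ with parameters $\lambda_k=(1-1/\tau_k)^5$, and set
$$f=\frac12+\frac14\sum_{k<K}\delta_k\xi^{(k)} .$$
For $l\le k$ we have $t_l\ge(\tau_k-1)(k-l+1)$. Since $(1-1/\tau)^{\tau-1}\le1/2$ for $\tau\ge2$, and $\lambda_k=0$ when $\tau_k=1$, it follows that $\lambda_k^{t_l}\le32^{-(k-l+1)}$. Hence
$$a_{t_l}\le\frac14\sum_{k<l}\delta_k+\frac{\delta_l}{120}\qquad(0\le l\le K),$$
which implies (11).

Let $\mathbb Q$ tilt the $k$th chain by $m_k=\delta\delta_k\tau_k/(2V)\le2^{-k-1}$. Using $1/\tau_k\le1-\lambda_k\le5/\tau_k$ and (9), we find
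$$\mathbb E_{\mathbb Q}\hat\mu_N=\mu+4\epsilon,\qquad\operatorname{Var}_{\mathbb Q}\hat\mu_N\le\frac V{8N},\qquad\mathrm{KL}(\mathbb Q\,\|\,\mathbb P_\pi)\le\frac13+\frac{5N\delta^2}{2V}.$$
For $N\ge256V/\delta^2$, Chebyshev's inequality gives $\mathbb Q[\hat\mu_N\ge\mu+\epsilon]\ge1/2$. The claim follows from (8).

**Part (b), without reversibility.** Let the state consist of the last $t_0$ letters of a sequence of independent uniform signs. Write $S_t$ for the sum of the last $t$ letters, and set
$$f=\frac12+\frac14\sum_{k<K}\delta_k\operatorname{sgn}(S_{t_k}),\qquad\operatorname{sgn}(0)=0.\tag{12}$$
After $t_l$ steps from any state, all terms with $k\ge l$ have mean zero. Thus $a_{t_0}=0$ and $a_{t_l}\le\delta_l/4$, so (11) holds.

Under $\mathbb Q$, let the letters be independent with mean $m=\delta/(2\sqrt W)$. Note that $m^2t_k\le1/4$. For uniform signs, $\mathbb ES_t^4\le3t^2$ and Hölder's inequality give $\mathbb E|S_t|\ge\sqrt{t/3}$. Writing out the likelihood ratio, we obtain, whenever $m^2t\le1/4$,
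$$\mathbb E_{\mathbb Q}\operatorname{sgn}(S_t)=(1-m^2)^{t/2}\,\mathbb E\sinh\big(|S_t|\operatorname{artanh}m\big)\ge\frac{m\sqrt t}2 .$$
Hence $\mathbb E_{\mathbb Q}\hat\mu_N\ge\mu+2\epsilon$.

Values of $\operatorname{sgn}(S_t)$ at least $t$ steps apart are independent, so their time average has variance at most $2t/N$. The triangle inequality in $L^2$ gives $\operatorname{Var}_{\mathbb Q}\hat\mu_N\le W/(8N)$. As before, $\mathbb Q[\hat\mu_N\ge\mu+\epsilon]\ge1/2$.

Since $t_0\le W/\delta^2\le N$, at most $2N$ letters are involved, and their relative entropy is at most $2Nm^2$. By (8),
$$\mathbb P_\pi[\hat\mu_N\ge\mu+\epsilon]\ge\tfrac14e^{-N\delta^2/W}.\tag{13}$$

**Part (b), with reversibility.** We simulate the preceding chain on a tree. The states are the words $w_1\cdots w_j$ with $0\le j\le N+2t_0$, where $w_i\in\{\pm1\}$ for $i\le N+t_0$ and $w_i=0$ for larger $i$. Define $f$ by (12), padding short words on the left with zeros.

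Let $P_0$ append a uniformly chosen permitted letter, or hold at a word of maximal length. Let $P_\kappa$ follow $P_0$ with probability $1-\kappa$, and otherwise delete the last letter, holding at the empty word. For $0<\kappa<1$, this is an irreducible, aperiodic nearest-neighbor chain on a tree, and so it is reversible.

Start uniformly on the words of length $t_0$. Symmetry under a global sign change gives $\pi_n(f)=\mu=1/2$ for all $n$.

After $t_l$ steps of $P_0$ from any state, the last $t_l$ letters are either all newly appended or all zero. Thus $\|P_0^{t_l}f-\frac12\|_\infty\le\frac14\sum_{k<l}\delta_k$. A coupling gives $\|P_\kappa^nf-P_0^nf\|_\infty\le n\kappa$, so (11) holds when $\kappa t_0\le\epsilon/2$.

Require also that $(1-\kappa)^N\ge1/2$. Conditionally on no deletion in the first $N$ steps, $\hat\mu_N$ has the same law as in (13). The deviation probability is therefore at least $\frac18e^{-N\delta^2/W}\ge e^{-2N\delta^2/W}$. ∎

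#### 4.4.3 Proof of Proposition 1

We attach two long, biased paths to a slowly switching pair of states. The values of $f$ on the paths will cancel the slow eigenvector exactly.

**The chain.** Put $p=\log(2/\epsilon)/L\le1/10$ and $\kappa=p\epsilon^2$. The states are $(\sigma,i)$, for $\sigma=\pm1$ and $0\le i\le L$, together with one further state $o$. Define a transition matrix $G$ as follows.

- From $(\sigma,0)$, move to $(-\sigma,0)$ with probability $p$, move to $(\sigma,1)$ with probability $\kappa$, and otherwise hold.
- From $(\sigma,i)$ with $i\ge1$, move to $(\sigma,i-1)$ with probability $1/5$ and to $(\sigma,i+1)$ with probability $4/5$. Here $(\sigma,L+1)$ means $o$.
- From $o$, move to each of $(\pm1,L)$ with probability $1/10$, and otherwise hold.

Let $P=(1-\gamma)I+\gamma G$. Detailed balance holds for the weights $1/(5\kappa)$ at $(\sigma,0)$, $4^{i-1}$ at $(\sigma,i)$ with $i\ge1$, and $2\cdot4^L$ at $o$. All weights are at least one. Since $1/\kappa\le Le^{L/5}\le4^L$, their sum is at most $4^{L+1}\le e^{2L}$. Thus $\pi_{\min}\ge e^{-2L}$.

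**The spectrum.** On functions of the form $\sigma F(i)$ that vanish at $o$, the matrix $G$ acts by a nonnegative tridiagonal matrix $B$ indexed by $\{0,\dots,L\}$. Its nonzero entries are
$$B_{00}=1-2p-\kappa,\quad B_{01}=\kappa,\quad B_{i,i-1}=\tfrac15\ \ (i\ge1),\quad B_{i,i+1}=\tfrac45\ \ (1\le i<L).$$
The matrix $B$ is diagonally similar to a symmetric tridiagonal matrix with off-diagonal entries at most $2/5$, whose only nonzero diagonal entry is $B_{00}>0$. By rank-one interlacing, all eigenvalues except the Perron root $\rho$ lie in $[-4/5,4/5]$. The positive vector $u(i)=2^{-i}$ satisfies $Bu\le(1-2p)u$, so $\rho\le1-2p$.

Let $q$ be the positive left Perron vector with $q(0)=1$. Let $q'$ and $B'$ be the restrictions of $q$ and $B$ to $\{1,\dots,L\}$. Then $\rho q'=\kappa e_1+q'B'$, and iteration gives
$$q'\ge\kappa\sum_{n=0}^{L-1}\rho^{-n-1}e_1(B')^n .$$
The biased walk on the integers started at $1$ never reaches $0$ with probability $3/4$, and cannot reach $L+1$ in fewer than $L$ steps. So $e_1(B')^n\mathbf 1\ge3/4$ for $n<L$. Using $(1-2p)^{-L}\ge e^{2pL}=4/\epsilon^2$, we get
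$$S:=\sum_{i=1}^Lq(i)\ge\frac{3\kappa}4\cdot\frac{(1-2p)^{-L}-1}{2p}\ge\frac38(4-\epsilon^2)\ge1 .$$

**The function.** Set $F(0)=1$ and $F(i)=-1/S$ for $i\ge1$. Define $f(\sigma,i)=\frac12+\frac12\sigma F(i)$ and $f(o)=\frac12$. Then $f$ takes values in $[0,1]$ and $\mu=1/2$.

Since $qF=0$, the function $f-\mu$ involves only eigenvalues of $G$ in $[-4/5,4/5]$. The corresponding eigenvalues of $P$ have modulus at most $1-\gamma/5$, so $\gamma_f\ge\gamma/5$.

**The rate.** The restriction of $P$ to the two states $(\pm1,0)$ is $1-\gamma\kappa$ times the transition matrix of a sign chain. Its parameter $\lambda$ satisfies
$$\frac{1-\lambda}{1+\lambda}=\frac{\gamma p}{1-\gamma\kappa-\gamma p}\le\frac54\gamma p .$$
On these states $f-\mu=\sigma/2$. Restrict to paths that remain there, and apply (10) with $m=3\epsilon$ and $m'=2\epsilon$. This gives
$$\mathrm{Rate}(\epsilon)\le-\log(1-\gamma\kappa)+18\epsilon^2\cdot\tfrac54\gamma p\le25\gamma p\epsilon^2 .\qquad∎$$

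## 5 Discussion

Function-specific mixing times support two different optimal rates. For reversible chains with a warm start, contributions from different accuracy scales add in squares, and each is governed by a relaxation time $\tau_k$. Without reversibility, or from an arbitrary start, the scales can reinforce one another and the full mixing times $t_k$ are needed.

We have identified the leading constant only for the single-parameter bound, as $\epsilon\to0$. The exact exponent at fixed $\epsilon$ and the best constants for a general profile remain open. Theorems 1–3 contain no explicit dependence on the number of states, but we have proved them only for finite chains.

## Appendix A. Proofs for Section 4.1

### A.1 Proof of Lemma 1

For $\theta\ge0$, let $w=e^{\theta f_0/2}$ and $P_\theta(x,y)=w(x)P(x,y)w(y)$. This matrix is self-adjoint on $L^2(\pi)$, and its norm is its Perron root $\rho$. By Jensen's inequality, $\rho\ge\langle\mathbf 1,P_\theta\mathbf 1\rangle_\pi\ge1$.

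The density $g=\pi_1/\pi=P(\pi_0/\pi)$ has $L^2(\pi)$ norm at most $\chi$. Since $w\le e^{\theta/2}$,
$$\mathbb E\,e^{\theta N(\hat\mu_N-\mu)}=\langle gw,P_\theta^{N-1}w\rangle_\pi\le\chi\,e^\theta\rho^N.\tag{14}$$

Choose $u>0$ with $e^{\theta f_0}Pu=\rho u$, and define
$$Q_\theta(x,y)=\frac{P(x,y)u(y)}{Pu(x)},\qquad\nu_\theta(x)\propto\pi(x)\,u(x)\,Pu(x).$$
The product $\nu_\theta(x)Q_\theta(x,y)$ is symmetric in $x$ and $y$, so this is a competitor. By stationarity, its entropy rate is
$$h(\theta)=\nu_\theta\big(\log(u/Pu)\big)=\theta\,\nu_\theta(f_0)-\log\rho .$$
The Perron root is simple, so $h(\theta)$ is continuous, and $h(0)=0$.

Whenever $h(\theta)\le\delta^2/v$, Markov's inequality, (14) and the hypothesis give
$$\mathbb P[\hat\mu_N\ge\mu+2\delta]\le\chi e^\theta\exp\Big\{-N\Big[h(\theta)+\theta\delta-\theta\sqrt{v\,h(\theta)}\Big]\Big\}.$$
Let $\theta_*=2\delta/v$. If $h(\theta_*)\le\delta^2/v$, the bracket at $\theta_*$ is at least $\theta_*\delta-\theta_*^2v/4=\delta^2/v$. Otherwise some $\theta<\theta_*$ has $h(\theta)=\delta^2/v$, and there the bracket equals $\delta^2/v$. ∎

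### A.2 Proof of Lemma 2

**Inequality (3).** The chain rule and data processing give
$$\sum_x\nu(x)\,\mathrm{KL}\big(Q^m(x,\cdot)\,\|\,P^m(x,\cdot)\big)\le mh,$$
because $\nu$ is stationary for $Q$. By Pinsker's inequality, $|Q^m\phi(x)-P^m\phi(x)|^2$ is at most $2\|\phi\|_\infty^2$ times the relative entropy at $x$. Average over $\nu$.

**Inequality (4).** In an orthonormal eigenbasis of $Q$, we have $\|Q^m\phi\|_\nu^2=\sum_ic_i^2|\lambda_i|^{2m}$. Apply Hölder's inequality.

**Inequality (5).** Fix $x$ and write $q=Q(x,\cdot)$, $p=P(x,\cdot)$, $\sigma^2=\operatorname{Var}_q(\phi)$ and $b=2\|\phi\|_\infty$. We may assume $b>0$. Let $\psi=\pm(\phi-q(\phi))$, with the sign chosen so that $p(\psi)=-|(Q-P)\phi(x)|$.

For $0<t<1/b$, use the bound $\log(1+y)\ge y-y^2/(2(1-|y|))$ for $|y|<1$, followed by the variational formula for relative entropy:
$$-\frac{t^2\sigma^2}{2(1-tb)}\le q\big(\log(1+t\psi)\big)\le h_x+\log p(1+t\psi)\le h_x+t\,p(\psi).$$
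With $z=1/t-b$, this reads
$$|(Q-P)\phi(x)|\le bh_x+zh_x+\frac{\sigma^2}{2z}.$$
The infimum over $z>0$ is $bh_x+\sqrt{2h_x\sigma^2}$. Averaging over $\nu$ and applying the Cauchy–Schwarz inequality proves (5). ∎
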